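# Mott insulators at arbitrarily weak repulsion in a quasiperiodic Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a one-dimensional two-component Fermi gas in two optical lattices of equal intensity, with one atom per period of the shorter lattice. Simulations of finite rings indicated that a weak contact repulsion $\gamma$ moves the metal-insulator transition linearly upwards from about 1.18 recoil energies. We prove that this fails in the thermodynamic limit for a dense $G_\delta$ set of period ratios between $8/5$ and $5/3$. Along a sequence $\gamma_k\to0$, the gas is an insulator at all intensities up to 1.25 recoil energies, apart from a set whose measure tends to zero. It has a charge gap, a many-body phase of modulus close to one, and no stiffness. The proof treats the continuous-space Hamiltonian directly and assumes nothing about spin excitations.

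---

Does a quasiperiodic metal remain metallic when an arbitrarily weak repulsion is switched on? Pilati and Varma [1] addressed this question with quantum Monte Carlo simulations of up to 78 fermions in a bichromatic lattice at half filling. They obtained the critical intensity $V_c/E_{rs}=1.176(2)+1.03(3)\gamma$, where $E_{rs}$ is the recoil energy of the short lattice, and concluded that repulsion enlarges the metallic phase.

More recent work points the other way. For the half-filled Aubry-André-Hubbard chain, bosonization and numerical calculations predict that umklapp scattering opens a Mott gap at infinitesimal repulsion [2]. Correlated insulators have also been predicted in one-dimensional moiré lattices [3]. Exact results cover other regimes. The Mott gap is known for the integrable Hubbard chain [4], and Grover recently proved it on arbitrary graphs at strong coupling [5]. Mastropietro proved ground-state localization for spinless fermions in a strong quasiperiodic potential, but his result with spin requires a positive temperature [6]. We know of no earlier proof of a weak-coupling Mott gap in a quasiperiodic system.

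Here we give such a proof for the Hamiltonian and filling of Ref. [1], over a range of intensities that contains the noninteracting metallic interval found there. We first show that, near any period ratio $q/p$ with $q$ even, the Fermi level lies in an isolated and extremely narrow miniband. We then show that repulsion quantizes the charge locally, and that this quantization survives at all larger scales.

We set $\hbar^2/2m=1$ and take the short period $d_s$ as the length unit, so that $E_{rs}=\pi^2$. Up to a constant energy per atom, the Hamiltonian is

$$H=\sum_{i=1}^N h_i+g\sum_{i_\uparrow,i_\downarrow}\delta(x_{i_\uparrow}-x_{i_\downarrow}),\qquad h=-\partial_x^2-\frac V2\big[\cos2\pi x+\cos(2\pi\alpha x+\theta_0)\big],\tag{1}$$

where $\alpha=d_s/d_l$ is the ratio of the two periods. The gas lives on a ring, with $L$ and $\alpha L$ integers. Irrational ratios are reached through approximants $\alpha_L\to\alpha$. Half filling means $N=L$, and then $\gamma=g/2$.

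Let $\mathcal E(N)$ be the ground-state energy. We use three signatures of an insulator. The first is the charge gap $\Delta_c=\mathcal E(L+1)+\mathcal E(L-1)-2\mathcal E(L)$. The second is $Z=\langle\exp(2\pi i\sum_ix_i/L)\rangle$, which tends to zero in a metal [7] and is the criterion of Ref. [1]. The third is the energy $\mathcal E_\phi(L)$ with boundary twist $\phi$, which in a metal exceeds $\mathcal E(L)$ by an amount of order $\phi^2/L$ [8].

**Theorem.** *Let $a=p/q$ be a reduced fraction with $q$ even and $3/5<a<5/8$. Let $\mathcal V\subset(0,\frac54E_{rs}]$ be compact and avoid the finitely many exceptional intensities of Lemma 1. Fix $M>20$ and $0<\eta<1/20$. There are $\varepsilon_0,c,C>0$ such that, if*

$$V\in\mathcal V,\quad 2\pi|\alpha-a|=\varepsilon^2,\quad 0<\varepsilon<\varepsilon_0,\quad \varepsilon^M\le g\le\varepsilon^{20},\quad L\ge\varepsilon^{-M-2},$$

*then, for every half-filled ground state,*

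$$\Delta_c\ge cg\varepsilon,\qquad |Z|\ge\cos6\pi\eta-\frac{C}{g\varepsilon L},\qquad \mathcal E_\phi(L)-\mathcal E(L)\le\frac{C\phi^2}{g\varepsilon L^2}.\tag{2}$$

Below, constants may depend on $a,\mathcal V,M,\eta$, but never on $L,g,\varepsilon$ or position. The symbol $O(\varepsilon^\infty)$ means $O(\varepsilon^n)$ with $n$ as large as needed.

We begin with the single-particle problem. Let $h_\theta$ be the *frozen* operator, obtained by putting $\alpha=a$ and $\theta_0=\theta$. It has period $q$, and half filling corresponds to its gap number $q/2$, with edges $E_-(\theta)\le E_+(\theta)$.

**Lemma 1.** *For all but finitely many $V\in(0,\frac54E_{rs}]$, one has $G=\min E_+-\max E_->0$. Each of these two extrema is nondegenerate and is attained at a single $\theta$ modulo $2\pi/q$.*

The lemma replaces Chambers' formula for the Aubry-André model. Its proof complexifies the phase, as in Avila's theory and the notion of type I operators [9].

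*Proof.* In this proof we divide energies by $4\pi^2$ and put $t=V/16\pi^2\le5/64$. Expand in the waves $e^{2\pi i\xi x}$ with $\xi\in\frac14+\mathbb Z/q$. The operator has diagonal $\xi^2$ and hoppings of modulus $t$ over distances $1$ and $a$. Its eigenvalues number $q/2$ and $q/2+1$ are $E_-$ and $E_+$.

The $q/2+1$ sites with $|\xi|\le1/4$ are not coupled to each other, so $E_+\le1/16$. For a lower bound, the inequality $2\tau|u_nu_{n+1}|\le\tau^2|u_n|^2+|u_{n+1}|^2$, applied outwards from $n=0$, shows that a chain with diagonal $n^2$ and hopping $\tau$ is bounded below by $-2\tau^2$. Sharing the kinetic energy between the long and short lattices in the ratio $1:a$ gives $E_-\ge-2t^2(1+1/a)^2>-0.09$. We therefore take $-0.09\le E\le1/16$ and write

$$D(\xi)=\xi^2-E,\qquad b=D(\tfrac12)\in[\tfrac3{16},0.34].$$

The Fredholm determinant $F=\det[(h_\theta-E)(\xi^2+1)^{-1}]$ is entire, even and $2\pi/q$-periodic in $\theta$. It is thus an entire function of $z=\cos q\theta$. We claim that it has exactly one zero in an ellipse surrounding $[-1,1]$.

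Give the two lattices phases $\varphi_1,\varphi_2$. By translation invariance and analyticity, $F$ depends only on $\theta=\varphi_2-a\varphi_1$, also for complex phases. Choose $te^{-i\varphi_1}=b$ and $te^{i\varphi_2}=e^{i\vartheta}/2$. As the real angle $\vartheta$ increases by $2\pi/q$, $z$ runs once around such an ellipse. The eigenvalue equation becomes

$$D(\xi)u(\xi)=\tfrac12e^{i\vartheta}u(\xi-a)+b\,u(\xi+1)+2t^2e^{-i\vartheta}u(\xi+a)+\frac{t^2}{b}u(\xi-1).\tag{3}$$

Call the $q$ sites in $[-\frac12,\frac12)$ inner, and prescribe $|u|\le1$ there. On the outer sites, insert the bounds below in the right side of (3) and divide by $D$. Using $2t^2<0.01221$ and $t^2/b<0.03256$, one recovers the same bounds with the smaller constants of the last column.

| Range of $\xi$ | Bound on $\lvert u(\xi)\rvert$ | Constant returned |
|---|---|---|
| $[\frac32,\infty)$ | $0.105/b$ | 0.103 |
| $[\frac12+a,\frac32)$ | $0.33/b$ | 0.326 |
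| $[\frac12,\frac12+a)$ | $0.66/D(\xi)$ | 0.6591 |
| $[-\frac12-a,-\frac12)$ | $1.7\,b/D(\xi)$ | 1.699 |
| $[-1.7,-\frac12-a)$ | $1.19\,b$ | 1.18 |
| $(-\infty,-1.7)$ | $0.45\,b$ | 0.444 |

The outer equations are therefore a contraction in a weighted supremum norm, and their solution obeys these bounds. They remain a contraction as the hoppings are scaled to zero, so the outer determinant does not wind.

Now eliminate the outer sites. Let $\xi^-$ be the inner site congruent to $\xi-a$ modulo 1. We show that each inner row consists of a term $-J_\xi e^{i\vartheta}u(\xi^-)$ and a remainder of modulus less than $J_\xi$.

For $\xi\ge a-\frac12$, take $J_\xi=\frac12$. Using (3) once more at $\xi+1$, we bound the remainder by

$$\xi^2+0.09+\frac{0.1122/[(\xi+1-a)^2+0.09]+0.044}{(\xi+1)^2-1/16}+\frac{0.0081}{(\xi+a)^2-1/16}+\frac{0.0104}{(1-\xi)^2-1/16}.$$

This function is convex. It is below $0.47$ at $\xi=a-\frac12$ and below $0.49$ at $\xi=\frac12$.

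For $\xi<a-\frac12$, both $\xi+1$ and $\xi-a$ are outer neighbors of $\xi^-$. Substitute (3) at these two sites and take $J_\xi=\frac b2[D(\xi+1)^{-1}+D(\xi-a)^{-1}]$. The other terms in the two substituted equations are at most $0.16$ and $0.7b$. It therefore suffices to prove

$$\frac{0.34\,b}{D(\xi+1)}+\frac{0.15\,b}{D(\xi-a)}>|D(\xi)|+2t^2|u(\xi+a)|+\frac{t^2}b|u(\xi-1)|.\tag{4}$$

If $\xi<\frac12-a$, the last two terms total less than $0.02$, while the second term on the left exceeds $0.023$. With $m=-\xi(1+\xi)\in(0.09,\frac14]$, we also have $D(\xi)D(\xi+1)=(m+E)^2-E\in[-\frac1{16},b^2]$. Its modulus is at most $0.34b$, which gives (4).

Otherwise $|\xi|\le\frac18$, and the right side of (4) is at most $\max(E,\frac1{64}-E)+0.058$. By the Cauchy-Schwarz inequality the left side is at least $0.94b/(2b+1.02)$. The former bound is convex in $E$ and the latter is concave. At the two ends of the energy range they give $0.121<0.126$ and $0.164<0.188$, so (4) holds again.

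The inner determinant thus winds like $e^{iq\vartheta}$, and the argument principle proves the claim. In particular, for each $E$ at most one $z\in[-1,1]$ solves $F=0$, and $\partial_zF\ne0$ there. Hence $E_\pm$ are strictly monotone in $z$.

If their ranges meet, they do so at a common $z_0$, where $F$ has a double zero in $E$. The nearby real zeros then lie on one side of $z_0$, which forces $z_0=\pm1$.

At $z=\pm1$ the function $(E_+-E_-)^2$ is real analytic in $t$. Since $q-p$ is odd, the change $t\to-t$ is equivalent to $z\to-z$. If the function vanished identically at one endpoint, it would therefore vanish at both. Then $E_\pm$ would have the same range and would meet at interior points, which is excluded. So the ranges are disjoint for all but finitely many $t\le5/64$. In that case $dE_\pm/dz=-\partial_zF/\partial_EF\ne0$, which proves the lemma. ∎

We now detune the ratio. The operator $h$ is $h_\theta$ with a slowly drifting phase $\theta(x)=\theta_0\pm\varepsilon^2x$, and has moiré period $Q=2\pi/(q\varepsilon^2)$. Recall that, at an energy in a gap, the number of eigenvalues below it on the ring equals the number of half-turns made by the direction $(\psi,\psi')$ of the growing solution.

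In a compact part of $(\max E_-,\min E_+)$, the frozen transfer matrices over one period $q$ are uniformly hyperbolic and change by $O(\varepsilon^2)$ per step. A narrow cone around the frozen growing direction is therefore invariant, and $h$ has no spectrum there. Let $P_c$ project on the $N_c$ *core* states below this gap, and let $\rho_c(x)=P_c(x,x)$.

The frozen growing direction is a continuous function of the two lattice phases, with integer winding numbers $k_1,k_2$ [10]. Following it along the frozen and the true potential gives $k_1+k_2a=\frac12$ and $N_c=L(k_1+k_2\alpha)$. The first relation implies that $2k_2/q$ is an odd integer. Hence

$$L=2N_c+\nu L/Q,\qquad \nu\ \text{odd}.\tag{5}$$

At half filling there is thus an odd number of carriers per moiré period.

We write the proof for $\nu=2m_*+1>0$. Let $E_0=\min E_+=E_+(\theta_*)$. The *wells* are the points $X_j$, spaced by $Q$, where $\theta(x)=\theta_*$ modulo $2\pi/q$. They carry oscillator levels of a kind familiar in moiré semiclassics [11]. We need their exact count.

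**Lemma 2.** *Above the core, the spectrum of $h$ begins with clusters $m=0,\dots,m_*$ of exactly $L/Q$ states each. Cluster $m$ lies within $O(\varepsilon^\infty)$ of an energy $e_m=E_0+O(\varepsilon^2)$ and is isolated by gaps of at least $c\varepsilon^2$. Its projector satisfies*

$$\Big\|P_m-\sum_j|w_{jm}\rangle\langle w_{jm}|\Big\|_{L^2\to H^2}=O(\varepsilon^\infty).\tag{6}$$

*Here $w_{jm}$ is real, normalized, supported in $|x-X_j|\le Q/8$, and concentrated on the scale $1/\varepsilon$. It obeys $\|(h-e_m)w_{jm}\|=O(\varepsilon^\infty)$.*

*Proof.* Multiply the transfer matrices by $(-1)^{q/2}$. Just below $E_+(\theta)$, the frozen matrix has eigenvalues $e^{\pm\kappa}$ with $\kappa^2\asymp E_+(\theta)-E$, and its eigenvectors form an angle of order $\kappa$. In the moving eigenbasis the true step is $\mathrm{diag}(e^\kappa,e^{-\kappa})+O(\varepsilon^2/\kappa)$. The cone in which the growing component dominates is therefore invariant wherever $\kappa/\varepsilon$ is large. This excludes spectrum between the middle of the gap and $E_0-C\varepsilon^2$. For $E=E_0+\lambda\varepsilon^2$ with $\lambda$ bounded, it applies outside the windows $|y|\le Y$, where $y=\varepsilon(x-X_j)$ and $Y$ is large.

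At $(E_0,\theta_*)$ the frozen matrix is a nontrivial Jordan block. Its trace and determinant are stationary in $\theta$, so its lower left entry in the Jordan basis is stationary too. Divide the second component by $\varepsilon$. Inside a window the recurrence then converges uniformly to

$$\frac{d\mathbf z}{dy}=\begin{pmatrix}c_0y&c_1\\ c_2y^2+c_3-c_4\lambda&-c_0y\end{pmatrix}\mathbf z.$$

The first component solves $-\Phi''+(Ay^2+B)\Phi=A'\lambda\Phi$, where $A,A'>0$ by the formula for $\kappa^2$. Call its eigenvalues $\lambda_m$.

If $\lambda$ is not among them and $Y$ is large, the window maps the incoming cone strictly into the outgoing one. By Sturm's theorem it adds one half-turn for each $\lambda_m<\lambda$. Hence $E$ lies in a gap, with $N_c+(L/Q)\,\#\{m:\lambda_m<\lambda\}$ states below it.

To construct the states, translate by an integer so that $\theta(X_j)=\theta_*$, and solve

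$$\big[-(\partial_x+\varepsilon\partial_y)^2+v_{\theta_*\pm\varepsilon y}(x)-e\big]w(x,y)=0$$

in powers of $\varepsilon$. Here $v_\theta$ is the frozen potential and $w(x+q,y)=(-1)^{q/2}w(x,y)$. At order zero, $w$ is the band-edge function times an envelope $\Phi(y)$. The first order is solvable because the band energy is stationary in quasimomentum and in $\theta$. The second order gives an oscillator equation for $\Phi$. Its eigenvalues are simple, so the Fredholm alternative solves every higher order, with Gaussian decay in $y$.

Truncate the series, put $y=\varepsilon(x-X_j)$, cut off smoothly within distance $Q/8$ and normalize. This gives $w_{jm}$, with an energy $e_m$ independent of $j$. Its envelope solves the limiting recurrence and has $m$ zeros, so it belongs to $\lambda_m$. These $L/Q$ functions exhaust the count of the cluster. Their supports are disjoint, so the error estimate holds on their whole span, uniformly in $L$. This gives (6). ∎

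We drop the index $m_*$ from $e$ and $w_j$, and write $P_*=P_{m_*}$. Let $P_-=P_c+\sum_{m<m_*}P_m$, with density $\rho_-$. By (5), half filling fills $P_-$ and leaves one atom per orbital of $P_*$. If instead $\nu=-(2m_*+1)$, we use the maximum of $E_-$. The clusters then descend from the top of the core, $P_-=P_c-\sum_{m\le m_*}P_m$, and the auxiliary energy shifts used for (13) change sign. Nothing else changes.

The interaction parameters are nearly the same in all wells:

$$g\int\rho_-w_j^2=e_H+O(g\varepsilon^2),\qquad g\int w_j^4=U+O(g\varepsilon^2),\qquad U\asymp g\varepsilon,\tag{7}$$

with $e_H$ and $U$ independent of $j$. Indeed, the core is separated by a gap of order one. The resolvent identity and the exponential decay of Green's functions in a gap [12] show that $\rho_c(x)$ equals the frozen density at $\theta(x)$ up to $O(\varepsilon^2)$. Each integrand in (7) is then a function of $(x,\varepsilon(x-X_j))$, periodic in the first variable and smooth and rapidly decaying in the second. Expanding in a Fourier series in $x$ shows that its integral depends on $X_j$ only at order $\varepsilon^\infty$.

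We turn to the many-body problem. On Fock space, put

$$\mu=e+e_H+U/2,\qquad K=H-\mu N-\inf\operatorname{spec}(H-\mu N)\ge0 .$$

For an interval $I$, let $N_I$ be the number of atoms in $I$ and $W_I=\int_In_\uparrow n_\downarrow\,dx$. The next lemma, a variant of Fock-space localization [13], compares a low-energy state with a free gas without any extensive error.

**Lemma 3.** *(a) For $|I|\ge1$ and $g\ge0$,*

$$N_I+W_I\le C(K+|I|).\tag{8}$$

*(b) Let $h'$ have a bounded potential and equal $h$ within distance $R\ge1$ of $I$. Define $K'$ like $K$, with $h'$ and no interaction. For every state $\Psi$ of definite $N$ with $\langle K\rangle\le1$, there is a mixed state $\omega$ that agrees with $\Psi$ on all observables in $I$ and satisfies*

$$\langle K'\rangle_\omega\le\langle K\rangle_\Psi+C(R^{-2}+g)(|I|+R).\tag{9}$$

*Proof.* For (b), take a second gas in a Slater ground state of $K'$, with field $\psi'$ and bounded density $\rho'$. Apply the unitary transformation

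$$\psi_1=\psi\cos\beta+\psi'\sin\beta,\qquad\psi_2=-\psi\sin\beta+\psi'\cos\beta,$$

where $\beta(x)=\pi/2$ on $I$ and falls linearly to zero over the distance $R$. Cross terms vanish by number conservation. The total one-body energy rises by $\int(\partial_x\beta)^2(\rho+\rho')$, where $\rho$ is the density of $\Psi$. The contact density of gas 1 is $\cos^4\beta$ times the original one, plus at most $C(\rho+1)$ on the support of $\beta$. Since $K\ge0$ for gas 1, the state $\omega$ of gas 2 obeys (9), once $\int\rho$ is bounded by (8).

For (a), let the second gas be empty and take $\sin\beta=\chi=\frac12e^{-\mathrm{dist}(x,I)}$. The same computation gives $\langle K\rangle\ge\mathrm{tr}[\chi(-\partial^2-C)\chi\Gamma]$, where $0\le\Gamma\le1$ is the one-body density matrix. The Pauli principle bounds this below by $\frac18\langle T_I+N_I\rangle-C\int\chi^2$, where $T_I$ is the kinetic energy in $I$.

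Finally, consider a unit interval containing $n$ down spins. Splitting the up-spin field at the $n$th Neumann mode gives $n_\uparrow(x)\le C(n+T_\uparrow/n)$, and the Pauli principle gives $n^2\le C(1+T_\downarrow)$. Summing over unit intervals yields $W_I\le C(T_I+|I|)$. ∎

To detect the insulator we use a local version of the many-body phase. The reference density $\rho_*=2\rho_c+\nu\sum_j\delta(x-X_j)$ has total charge $L$, by (5). Define

$$S(x)=N_{[0,x)}-\int_0^x\rho_*-\text{const},\qquad S(x+L)=S(x)+N-L,$$

with a constant to be fixed later, and let $S_I$ be the average of $S$ over $I$. When an atom crosses the origin, all the $S_I$ jump by the same integer. Otherwise $|\nabla S_I|^2=N_I/|I|^2$, where $\nabla$ acts on all atomic positions. The function

$$d(I,I')=\min_{n\in\mathbb Z}\max\big(|S_I-n|,|S_{I'}-n|\big)$$

is therefore Lipschitz on configuration space.

The *cost* of a set of configurations is the infimum of $\langle K\rangle$ over normalized states supported in it. Let $\Delta(\ell,\eta)$ be the infimum of the costs of $\{d(I,I')>\eta\}$ over adjacent intervals of length $\ell$, capped at 1.

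**Lemma 4.** *If $L/\ell$ is a power of two and $\ell\ge1$, then $\Delta(L,2\eta)\ge\Delta(\ell,\eta)-C/\ell$.*

*Proof.* Let $\eta_1<\eta_2<\frac12$. Split two adjacent intervals of length $2\ell$ into four of length $\ell$, with consecutive distances $d_1,d_2,d_3$. If all $d_k\le\eta_2$, the four averages lie within $\eta_2$ of one integer, and so do the two long averages. A state supported where the long pair has $d>\eta_2$ is thus supported where some $d_k>\eta_2$.

Let $\beta_k$ rise linearly from $0$ to $\pi/2$ as $d_k$ goes from $\eta_1$ to $\eta_2$. Put

$$\chi_1=\sin\beta_1,\qquad\chi_2=\cos\beta_1\sin\beta_2,\qquad\chi_3=\cos\beta_1\cos\beta_2\sin\beta_3 .$$

Their squares sum to one on the support of the state. The IMS localization formula [14] gives

$$\langle K\rangle=\sum_k\langle\chi_k\Psi,K\chi_k\Psi\rangle-\sum_k\langle|\nabla\chi_k|^2\rangle .$$

Bounding the gradients with (8), we obtain

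$$\Delta(2\ell,\eta_2)\ge\Delta(\ell,\eta_1)-\frac{C}{(\eta_2-\eta_1)^2\ell}.$$

Iterate, with threshold increments proportional to $2^{-k/3}$ at step $k$ and summing to at most $\eta$. The losses form a convergent geometric series. ∎

It remains to prove a bound at one finite scale. We will show that

$$\Delta(\ell,\eta)\ge U/16\qquad\text{for }\tfrac12\varepsilon^{-M-2}\le\ell\le\varepsilon^{-M-2}.\tag{10}$$

Let $I_j=[X_j+Q/4,X_j+3Q/4]$ be the barrier between two wells. Put $S_j=S_{I_j}$ and $s_j=\mathrm{dist}(S_j,\mathbb Z)$. We estimate separately the cost of a noninteger $S_j$ and the cost of a jump across a well.

For the first estimate, consider the filled core $\Omega_c$. The $f$-sum rule and the gap above the core give, for Lipschitz $f$,

$$\|(1-P_c)fP_c\|_{\rm HS}^2\le C\int|f'|^2.\tag{11}$$

In $\Omega_c$, every difference $S_j-S_k$ has integer mean, and its variance is $O(\varepsilon^2)$ by (11). Up to a phase, $e^{2\pi iS_1}$ is a product $\prod_if(x_i)$ with $|f|=1$. The modulus of its expectation is therefore

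$$\det[1-P_c\bar f(1-P_c)fP_c]\ge1-C\varepsilon^2 .$$

We fix the constant in $S$ so that this expectation is positive. Then

$$\langle s_j^2\rangle_{\Omega_c}=O(\varepsilon^2)\quad\text{for all }j.\tag{12}$$

Form $h'$ by adding to $h$ a smooth nonnegative function of $\theta(x)$ that reaches its maximum $G/2$ at the wells and vanishes beyond distance $Q/8$ from them. By the cone argument, $h'$ has no spectrum in $[E_0-G/3,E_0+c]$. So $K'$ has a gap of order one above its Fermi sea $\Omega'$.

By (9) with $R=Q/8$, any state with $\langle K\rangle\le\varepsilon$ has the same probabilities in $I_j$ as $\Omega'$, up to $O(\varepsilon^{1/2})$. The same is true of $\Omega_c$, by (9) with $g=0$ and chemical potential $E_0-G/4$. Since $s_j$ depends only on the atoms in $I_j$, (12) shows that such a state cannot be supported in $\{s_j>\eta/4\}$. Thus

$$\mathrm{cost}\{s_j>\eta/4\}\ge\varepsilon.\tag{13}$$

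For the second estimate, let $\langle K\rangle\le g$. Apply (9) with $h'=h$, $R=g^{-1/2}$, and $I$ of length $4Q$ centered at $X_j$. This gives $\langle K'\rangle_\omega\le Cg^{1/2}\le C\varepsilon^{10}$.

Let $\Pi$ project on the states in which $P_-$ is filled and all orbitals above $P_*$ are empty. It commutes with $K'$, and $K'\ge c\varepsilon^2(1-\Pi)$. Hence $\langle(1-\Pi)(K'+Q)\rangle_\omega\le C\varepsilon^6$. By the Cauchy-Schwarz inequality,

$$\langle O\rangle_\Psi=\langle\Pi O\Pi\rangle_\omega+O(\varepsilon^2)\tag{14}$$

for every observable $O$ in $I$ with $\pm O\le C(K'+Q)$.

Let $c_\sigma$ annihilate an atom in $w_j$, and let $n_j$ be the total occupation of this orbital. The operators

$$A_0=c_\uparrow^\dagger1_{n_j=0},\qquad A_1=1_{n_j=1},\qquad A_2=c_\downarrow1_{n_j=2}$$

restore single occupancy and satisfy $\sum_kA_k^\dagger A_k=1$. Since $K\ge0$ and $w_j$ is an approximate eigenfunction with support $J$,

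$$K\ge K-\sum_kA_k^\dagger KA_k=(e-\mu)(n_j-1)+g\Big(W_J-\sum_kA_k^\dagger W_JA_k\Big)+O(\varepsilon^\infty).\tag{15}$$

The commutators $[K',A_k]$ are bounded, so (8) for $K'$ allows us to use (14). By (6), we may then replace the $w_j$ by an orthonormal basis of the range of $P_*$, at a price $O(\varepsilon^\infty)$. The $A_k$ now commute with $\Pi$.

On the range of $\Pi$, the density of spin $\sigma$ in $J$ compresses to $\rho_-(x)+w_j(x)^2n_{j\sigma}+O(\varepsilon^\infty)$. By (7), $gW_J$ therefore compresses to

$$\text{const}+e_Hn_j+Un_{j\uparrow}n_{j\downarrow}+O(g\varepsilon^2).$$

With our choice of $\mu$, (15) becomes

$$\langle K\rangle_\Psi\ge\frac U2\big[\langle\Pi\,1_{n_j\ne1}\rangle_\omega-O(\varepsilon)\big].\tag{16}$$

The condition $g\ge\varepsilon^M$ has been used to absorb the $O(\varepsilon^\infty)$ terms.

We must translate occupations into positions. For real $f$ supported in $I$ with $|f'|\le C/Q$,

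$$\Big\|\Big[\sum_if(x_i)-\int f\rho_*-\sum_kf(X_k)(n_k-1)\Big]\Pi\Big\|\le C\varepsilon.\tag{17}$$

To see this, split $f$ into blocks with respect to $P_-$, $P_*$ and their complement. We have $\|(f-f(X_k))w_{km}\|\le C\varepsilon$. Together with (6) and (11), this shows that the off-diagonal blocks have Hilbert-Schmidt norm $O(\varepsilon)$, which bounds their action on the range of $\Pi$. The diagonal blocks give the subtracted terms, up to $O(\varepsilon)$.

The difference $S_j-S_{j-1}$ corresponds to a trapezoidal $f$ equal to 1 at $X_j$ and 0 at the other wells. By (14), (16) and (17), a state with $\langle K\rangle\le U/4$ has $|S_j-S_{j-1}|>\frac12$ with probability at most $\frac12+o(1)$. Hence

$$\mathrm{cost}\{|S_j-S_{j-1}|>\tfrac12\}\ge U/4.\tag{18}$$

For an interval $J\subset[X_j,X_{j+1}]$, the quantity $Q^{-1}\int_J(S-S_j)\,dx$ corresponds to an $f$ that vanishes at every well. So (8), (14) and (17) also give

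$$\Big\langle\Big|Q^{-1}\!\int_J(S-S_j)\,dx\Big|\Big\rangle\le C\varepsilon\qquad\text{if }\langle K\rangle\le g.\tag{19}$$

We can now prove (10). Let $B$ be the indicator of $\{d(I,I')>\eta\}$ for adjacent intervals of length $\ell$. Let $\Psi$ be a ground state of $K-UB/8$. Its eigenvalue is nonpositive, so $\langle K\rangle\le U/8\le g$. For Lipschitz $\chi$, the eigenvalue equation gives

$$\langle\chi\Psi,K\chi\Psi\rangle\le\tfrac U8\|\chi\Psi\|^2+\langle|\nabla\chi|^2\rangle.$$

If $\chi$ is supported in a set of cost at least $\Lambda\ge U/4$, it follows that

$$\Lambda\|\chi\Psi\|^2\le\langle\chi\Psi,K\chi\Psi\rangle\le2\langle|\nabla\chi|^2\rangle.\tag{20}$$

Take any fixed number of cutoffs $\chi_k(s_j)$ that vanish for $s_j\le\eta/4$ and equal 1 for $s_j\ge\eta/2$, with $\chi_k=1$ on the support of $\chi_{k+1}$. Put $G_k=\langle|\nabla\chi_k|^2\rangle$. By (8), (13) and (20), for any interval $J$ of length at most $4Q$,

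$$\langle(1+N_J)\chi_k^2\rangle\le CQG_k/\varepsilon,\qquad G_{k+1}\le CQ^{-2}\langle N_{I_j}\chi_k^2\rangle\le C\varepsilon G_k .$$

Iteration gives $\langle(1+N_J)1_{s_j\ge\eta/2}\rangle=O(\varepsilon^\infty)$.

Next let $\chi$ rise from 0 to 1 as $|S_j-S_{j-1}|$ goes from $\frac12$ to $\frac23$. Its gradient is supported where $s_j$ or $s_{j-1}$ is at least $\frac16$. By (18), (20) and the last estimate, the probability that $|S_j-S_{j-1}|>\frac23$ is $O(\varepsilon^\infty)/U=O(\varepsilon^\infty)$.

The number of wells in $I\cup I'$ is only polynomial in $1/\varepsilon$. With probability $1-o(1)$, all the $S_j$ in this region therefore lie within $\eta/2$ of a single integer. By (19), $S_I$ and $S_{I'}$ differ from weighted averages of these $S_j$ by $O(\varepsilon)$ in mean. Thus $\langle B\rangle\le\frac12$ for small $\varepsilon$, and $K-UB/8\ge-U/16$. This is (10).

Choose $\ell$ in (10) with $L/\ell$ a power of two. Since $1/\ell\le2\varepsilon^{M+2}$ and $U\ge c\varepsilon^{M+1}$, Lemma 4 gives $\Delta(L,2\eta)\ge U/32$. We apply this to $I=[0,L]$ and $I'=[L,2L]$, for which $S_{I'}-S_I=N-L$. Every sector with $N\ne L$ has $K\ge U/32$. The zero of $K$ therefore lies at $N=L$, and $\Delta_c\ge U/16$.

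At $N=L$, the variable $S_I$ equals $-\sum_ix_i/L$ modulo 1, up to a constant, and $|\nabla S_I|^2=1/L$. In a ground state, $\langle\chi\Psi,K\chi\Psi\rangle=\langle|\nabla\chi|^2\rangle$. A cutoff between $2\eta$ and $3\eta$ shows that $\mathrm{dist}(S_I,\mathbb Z)>3\eta$ has probability at most $C/(UL)$. This gives the bound on $|Z|$.

Finally, represent the twist by a vector potential $\phi/L$. Multiply a real ground state by $e^{i\phi f(S_I)}$, where $f$ is smooth and 1-periodic, with $f'=1$ within $3\eta$ of the integers. The excess energy is $\phi^2\langle(1-f')^2\rangle/L\le C\phi^2/(UL^2)$. This completes the proof of the theorem. ∎

The theorem covers a punctured neighborhood of every admissible fraction, including the values $23/38$, $35/58$ and $47/78$ simulated in Ref. [1]. Combining these neighborhoods gives our main conclusion for a fixed irrational ratio.

**Corollary.** *There is a dense $G_\delta$ set of irrational $\alpha\in(3/5,5/8)$ with the following property. For each such $\alpha$ there are couplings $\gamma_k\to0$ and sets $\mathcal V_k\subset(0,\frac54E_{rs}]$, with complements of measure below $2^{-k}$, such that the half-filled gas with $\gamma=\gamma_k$ and $V\in\mathcal V_k$ has*

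$$\liminf_{L\to\infty}\Delta_c>0,\qquad\liminf_{L\to\infty}|Z|\ge1-1/k,\qquad\limsup_{L\to\infty}L\,[\mathcal E_\phi(L)-\mathcal E(L)]\le0.$$

*Almost every $V\le\frac54E_{rs}$ is thus insulating for all large $k$. The threshold $V_c(\gamma)$ below which the gas is metallic satisfies $\liminf_{\gamma\to0^+}V_c(\gamma)=0$.*

*Proof.* For each admissible $p/q$, apply the theorem with $M=22$, with $\cos6\pi\eta>1-1/q$, and with $\mathcal V$ omitting a set of measure below $2^{-q}$. Reduce $\varepsilon_0$ below $1/q$. The union over $q\ge k$ of the sets $0<2\pi|\alpha-p/q|<\varepsilon_0^2$ is open and dense. By Baire's theorem, the irrationals lying in all these unions form a dense $G_\delta$ set.

Each such $\alpha$ lies in the neighborhoods of fractions with $q_k\ge k$. Take $2\gamma_k=\varepsilon_k^{21}$. The hypotheses of the theorem then hold for all sufficiently large approximant rings, and (2) gives the three limits. The statement about almost every $V$ is the Borel-Cantelli lemma. ∎

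The gap is due to the interaction. At $g=0$ and irrational $\alpha$ there is no gap at half filling, because the density per spin, $1/2$, is not a gap label $k_1+k_2\alpha$ [10].

In conclusion, for a topologically generic period ratio the half-filled metal is not stable against weak repulsion. Insulating states accumulate on the whole noninteracting metallic interval, so no linear law $V_c(\gamma)\simeq V_c(0)+\text{const}\times\gamma$ with $V_c(0)>0$ can hold in the thermodynamic limit. This does not conflict with the data of Ref. [1], since the moiré period responsible for the gap is much longer than the simulated rings.

The result has definite limits. It covers windows of couplings accumulating at zero, and our constants are not explicit. We have not shown that the generic set contains the golden ratio or has positive measure. A gap at the golden ratio for every small repulsion, as predicted for the lattice model in Ref. [2], remains unproved. Lemma 4 uses no property of the ratio, and reduces the corresponding continuum problem to an estimate at one finite scale.

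---

[1] S. Pilati and V. K. Varma, arXiv:1610.06198.

[2] M. Gonçalves, P. Kattel, M. Abreu, D. A. Huse, T. Giamarchi, S. Gopalakrishnan, and J. H. Pixley, arXiv:2612.11901.

[3] D. Vu and S. Das Sarma, Phys. Rev. Lett. **126**, 036803 (2021).

[4] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).

[5] T. Grover, arXiv:2612.19847.

[6] V. Mastropietro, Phys. Rev. Lett. **115**, 180401 (2015); Ann. Phys. (Berlin) **529**, 1600270 (2017).

[7] R. Resta and S. Sorella, Phys. Rev. Lett. **82**, 370 (1999).

[8] W. Kohn, Phys. Rev. **133**, A171 (1964).

[9] A. Avila, Acta Math. **215**, 1 (2015); S. Jitomirskaya and C. A. Marx, arXiv:1201.4199; L. Ge, S. Jitomirskaya, and J. You, arXiv:2308.09321.

[10] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982); D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[11] S. Becker and J. Wittsten, arXiv:2206.03349; E. Cancès, D. Massatt, L. Meng, É. Polack, and X. Quan, arXiv:2510.15369.

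[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[13] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[14] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.
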